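\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Covariant bi-differential operators on matrix space\\ and Cayley's $\Omega$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Clerc's theorem on the covariance under $SL(2m,\mathbb R)$ of a family of differential operators on $\Mat(m,\mathbb R)\times\Mat(m,\mathbb R)$. A partial Fourier transform and a linear change of variables identify these operators with \emph{Cayley's operator} on $\Mat(2m,\mathbb R)$. In particular, the resulting bi-differential operators are those of the \emph{$\Omega$-process} for every $m$, which answers a question of Clerc.
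\bigskip

\centerline{\bf R\'esum\'e}
\smallskip

Un th\'eor\`eme de covariance d\^u \`a Clerc est red\'emontr\'e en identifiant ses op\'erateurs \`a l'\emph{op\'erateur de Cayley} sur $\Mat(2m,\mathbb R)$. Sa construction et le \emph{proc\'ed\'e $\Omega$} co\"{\i}ncident donc pour tout $m$.
\end{abstract}

\section*{Introduction}

Let $V=\Mat(m,\mathbb R)$ and $G=SL(2m,\mathbb R)$. For $r\in\mathbb R^*$ and $\lambda\in\mathbb C$, write $r^{\lambda,+}=|r|^\lambda$ and $r^{\lambda,-}=\sgn(r)|r|^\lambda$. In the chart $V$ of the Grassmannian $X=Gr(m,2m,\mathbb R)$, the \emph{degenerate principal series} of $G$ is given by
\begin{equation}\label{pi}
\pi_{\lambda,\epsilon}(g)f(x)=\det(cx+d)^{-\lambda,\epsilon}f\big((ax+b)(cx+d)^{-1}\big),\quad g^{-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{equation}

In \cite{c1}, J.-L. Clerc conjugates $\det(\partial_\xi-\partial_\zeta)$ by powers of $\det\xi$ and $\det\zeta$, and obtains by Fourier transform an explicit differential operator $D_{\lambda,\mu}$ on $V\times V$. His main theorem (\cite{c1}, Theorem 4.1) states that $D_{\lambda,\mu}$ is covariant w.r.t.
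\[
(\pi_{\lambda,\epsilon}\otimes\pi_{\mu,\eta},\ \pi_{\lambda+1,-\epsilon}\otimes\pi_{\mu+1,-\eta})
\]
for all values of the parameters. Moreover, if $J_{\lambda,\epsilon}$ denotes the \emph{Knapp-Stein operator} and $M$ the multiplication by $\det(x-y)$, the diagram
\[
\begin{CD}
\pi_{\lambda,\epsilon}\otimes\pi_{\mu,\eta} @>D_{\lambda,\mu}>> \pi_{\lambda+1,-\epsilon}\otimes\pi_{\mu+1,-\eta}\\
@VVJ_{\lambda,\epsilon}\otimes J_{\mu,\eta}V @VVJ_{\lambda+1,-\epsilon}\otimes J_{\mu+1,-\eta}V\\
\pi_{2m-\lambda,\epsilon}\otimes\pi_{2m-\mu,\eta} @>M>> \pi_{2m-\lambda-1,-\epsilon}\otimes\pi_{2m-\mu-1,-\eta}
\end{CD}
\]
commutes up to a meromorphic factor. Iteration and restriction to the diagonal then produce matrix analogues $B_{\lambda,\mu;k}$ of the \emph{Rankin-Cohen brackets}.

The proof in \cite{c1} starts from the functional equations of the two local zeta functions of $V$. The diagram is deduced from them, the Knapp-Stein operators are cancelled for generic parameters, and analytic continuation gives the remaining ones. This scheme originates in \cite{bc}, and is also followed in the extension to simple real Jordan algebras \cite{bck} (see \cite{c2} and the survey \cite{bck2}). For the brackets on tube-type domains there is a shorter proof \cite{c3}, which uses weighted Bergman spaces, their reproducing kernels and again analytic continuation. A construction specific to real quadrics is given in \cite{c4}.

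The present proof consists in showing that
\[
D_{\lambda,\mu}=\Big(\frac{i}{2\pi}\Big)^m\omega_{\lambda,\mu},
\]
where $\omega_{\lambda,\mu}$ is the local expression of Cayley's operator $\Omega$, the $2m\times 2m$ determinant of partial derivatives (Theorem \ref{main}). The covariance of $\Omega$ is just the chain rule. The equality comes from a Fourier transform in the upper $m$ rows, after which the matrix defining $\Omega$ splits into two factors. All parameters are treated at once, and no zeta function, intertwining integral or analytic continuation is involved. The diagram is recovered afterwards by an integration by parts (section 4).

The use of $\Omega$ in this setting is due to Olver, Petitot and Sol\'e \cite{ops}, and section 1 only spells out what is sketched in \cite{c1}, section 6. Whether the two constructions agree for $m\geq2$ is asked there, the case $m=1$ being checked by computation. What is new here is the identification, which I have not found in the literature. Studying covariant operators on the Fourier side is an idea already present in \cite{c1} and in the F-method \cite{kp}. The kernel identity of section 4 is of the Bernstein-Sato type considered in \cite{bc}; see also \cite{r} for the related use of the Cayley-Laplace operator in the theory of cosine transforms. No result of \cite{c1} is assumed. Its statements are numbered as in the January 2016 arXiv version.
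\bigskip

\centerline{\bf Contents of the paper}
\medskip

{\bf 1.} The degenerate principal series and Cayley's operator
\medskip

{\bf 2.} The operators $F_{s,t}$ and $H_{s,t}$
\medskip

{\bf 3.} Covariance of the families $D_{\lambda,\mu}$ and $B_{\lambda,\mu;k}$
\medskip

{\bf 4.} Knapp-Stein intertwining operators
\medskip

{\bf 5.} The case $m=1$ and some open problems

\section{The degenerate principal series and Cayley's operator}

For a matrix variable $z$, let $z^\top$ be its transpose and $\partial_z$ the matrix $(\partial/\partial z_{ij})$. Let $\Sigma$ be the set of real $2m\times m$ matrices of rank $m$, so that $X=\Sigma/GL(m,\mathbb R)$. A function $\Phi$ on $\Sigma$ has \emph{weight} $(\lambda,\epsilon)$ if
\[
\Phi(Z\gamma)=(\det\gamma)^{-\lambda,\epsilon}\,\Phi(Z),\qquad \gamma\in GL(m,\mathbb R).
\]
The smooth functions of this weight form the space $\mathcal E_{\lambda,\epsilon}$ of sections of a line bundle over $X$, on which $G$ acts by $\Phi\mapsto\Phi(g^{-1}\,\cdot\,)$. The map $x\mapsto\binom{x}{\one}$ identifies $V$ with a dense open subset $\mathcal O$ of $X$, and in this chart the action is \eqref{pi}.

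Write a pair $Z,W\in\Sigma$ as one square matrix
\[
Y=(Z|W)=\begin{pmatrix}x&y\\u&v\end{pmatrix},\qquad x,y,u,v\in V.
\]
In this way $\Sigma\times\Sigma$ is open in $\Mat(2m,\mathbb R)$. Let $\mathcal E_{(\lambda,\epsilon),(\mu,\eta)}$ be the space of smooth functions on it of weight $(\lambda,\epsilon)$ in $Z$ and $(\mu,\eta)$ in $W$. The \emph{local expression} of a function of $Y$ is its restriction to $u=v=\one$. Conversely, any function $f$ on $V\times V$ is the local expression of a unique function on $\{\det u\det v\neq0\}$ with the given weights, namely its \emph{lift}
\begin{equation}\label{lift}
\widetilde f(Y)=(\det u)^{-\lambda,\epsilon}(\det v)^{-\mu,\eta}f(xu^{-1},yv^{-1}).
\end{equation}
The local expression of $\widetilde f(g^{-1}\,\cdot\,)$ is $(\pi_{\lambda,\epsilon}\otimes\pi_{\mu,\eta})(g)f$.

A differential operator $D$ is \emph{covariant} w.r.t. $(\pi,\pi')$ if $D\pi(g)f=\pi'(g)Df$ for all $g\in G$ and all smooth $f$, at every point where the action of $g^{-1}$ is defined. The infinitesimal version follows by differentiating in $g$.

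\emph{Cayley's operator} is
\[
\Omega=\det(\partial_Y)=\det\begin{pmatrix}\partial_x&\partial_y\\ \partial_u&\partial_v\end{pmatrix}.
\]

\begin{lemma}\label{rule}
For $g,h\in\Mat(2m,\mathbb R)$ and $\Phi$ of class $C^{2m}$,
\[
\Omega\big[\Phi(gYh)\big]=\det g\,\det h\ (\Omega\Phi)(gYh).
\]
\end{lemma}
\begin{proof}
On functions of $Y'=gYh$, the chain rule reads $\partial_Y=g^\top\partial_{Y'}h^\top$. All entries commute, so determinants can be taken.
\end{proof}

For $f\in C^\infty(V\times V)$, let $\omega_{\lambda,\mu}f$ be the local expression of $\Omega\widetilde f$. Differentiating \eqref{lift} at $u=v=\one$ shows that $\omega_{\lambda,\mu}$ is a differential operator which does not depend on $\epsilon,\eta$, and whose coefficients are polynomials in $x,y,\lambda,\mu$.

\begin{proposition}\label{covomega}
The operator $\Omega$ maps $\mathcal E_{(\lambda,\epsilon),(\mu,\eta)}$ into $\mathcal E_{(\lambda+1,-\epsilon),(\mu+1,-\eta)}$ and commutes with $G$. The operator $\omega_{\lambda,\mu}$ is covariant w.r.t. $(\pi_{\lambda,\epsilon}\otimes\pi_{\mu,\eta},\pi_{\lambda+1,-\epsilon}\otimes\pi_{\mu+1,-\eta})$.
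\end{proposition}
\begin{proof}
Lemma \ref{rule} with $g$ the identity and $h$ block diagonal gives the shift of the weights. In particular, $\Omega\widetilde f$ is the lift of $\omega_{\lambda,\mu}f$ for the shifted weights. With $h$ the identity, the lemma gives $\Omega[\Phi(g^{-1}\,\cdot\,)]=(\Omega\Phi)(g^{-1}\,\cdot\,)$ for $g\in G$. Apply this to $\Phi=\widetilde f$ and take local expressions.
\end{proof}

\section{The operators $F_{s,t}$ and $H_{s,t}$}

Let $V^\times$ be the set of invertible matrices. For $s,t\in\mathbb C$, define on $V^\times\times V^\times$
\begin{equation}\label{defF}
F_{s,t}\,\varphi=\frac{\det\xi\,\det\zeta}{|\det\xi|^{s}\,|\det\zeta|^{t}}\ \det(\partial_\xi-\partial_\zeta)\Big(|\det\xi|^s|\det\zeta|^t\,\varphi\Big).
\end{equation}
The signs of the determinants are locally constant, so for any $\epsilon,\eta$ this amounts to
\[
\det(\partial_\xi-\partial_\zeta)\circ(\det\xi)^{s,\epsilon}(\det\zeta)^{t,\eta}=(\det\xi)^{s-1,-\epsilon}(\det\zeta)^{t-1,-\eta}\circ F_{s,t},
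\]
the identity which characterizes $F_{s,t}$ in \cite{c1}. The rest of this section expands \eqref{defF} in minors, so as to recover the explicit formul\ae\ of \cite{c1}. The expansion plays no part in the covariance argument.

For $I,J\subset\{1,\dots,m\}$ of the same cardinality, let $\Delta_{I,J}$ be the corresponding minor, with $\Delta_{\emptyset,\emptyset}=1$. Let $\sgn(I,J)=(-1)^n$, where $n$ is the sum of the elements of $I$ and of $J$. For $P\subset I$ and $Q\subset J$, define $\sgn(P{:}I,Q{:}J)$ similarly, using the positions of the elements of $P$ in $I$ and of $Q$ in $J$. Set $(s)_k=s(s+1)\cdots(s+k-1)$.

The next result is the classical \emph{Cayley identity}. See \cite{css} for its history and for several proofs; the one below is an induction written with exterior forms.

\begin{lemma}\label{cayley}
For $\#I=\#J=k$ and $x\in V^\times$,
\[
\Delta_{I,J}(\partial_x)(\det x)^{s,\epsilon}=\sgn(I,J)\,(s)_k\,\Delta_{I^c,J^c}(x)\,(\det x)^{s-1,-\epsilon}.
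\]
\end{lemma}
\begin{proof}
Let $\phi=(\det x)^{s,\epsilon}$ and $\theta=(x^{-1})^\top$, so that $\partial_{ij}\phi=s\phi\,\theta_{ij}$ and $\partial_{ij}\theta_{ln}=-\theta_{lj}\theta_{in}$. On functions with values in $\bigwedge\mathbb C^m$, consider the antiderivations $d_i=\sum_je_j\wedge\partial_{ij}$, and put $\theta_i=\sum_j\theta_{ij}e_j$. Then $d_i\phi=s\phi\,\theta_i$ and $d_i\theta_l=\theta_i\wedge\theta_l$. Hence
\[
d_i(\phi\,\theta_{l_1}\wedge\dots\wedge\theta_{l_r})=(s+r)\,\phi\,\theta_i\wedge\theta_{l_1}\wedge\dots\wedge\theta_{l_r},
\]
and by induction $d_{i_1}\cdots d_{i_k}\phi=(s)_k\,\phi\,\theta_{i_1}\wedge\dots\wedge\theta_{i_k}$. Comparing coefficients gives $\Delta_{I,J}(\partial_x)\phi=(s)_k\,\phi\,\Delta_{I,J}(\theta)$. Finally, $\Delta_{I,J}(\theta)=\sgn(I,J)\Delta_{I^c,J^c}(x)/\det x$ by Jacobi's formula for the minors of an inverse.
\end{proof}

\begin{proposition}\label{expand}
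The operator $F_{s,t}$ is given by
\[
F_{s,t}=\sum_{k=0}^m\ \sum_{\#I=\#J=k}q_{I,J}(\xi,\zeta;s,t)\,\Delta_{I^c,J^c}(\partial_\xi-\partial_\zeta),
\]
where $q_{I,J}(\xi,\zeta;s,t)$ is the polynomial
\[
\sum_{l=0}^k(-1)^l(s)_{k-l}(t)_l\sum_{\substack{P\subset I,\ Q\subset J\\ \#P=\#Q=l}}\sgn(P{:}I,Q{:}J)\,\Delta_{I^c\cup P,J^c\cup Q}(\xi)\,\Delta_{P^c,Q^c}(\zeta).
\]
\end{proposition}
\begin{proof}
By Leibniz's rule, $\partial_\xi-\partial_\zeta$ acts on the triple product in \eqref{defF} as $A+B+C$. Here $A=\partial_\xi$ acts only on the first factor, $B=-\partial_\zeta$ only on the second, and $C=\partial_\xi-\partial_\zeta$ only on $\varphi$. Expanding the determinant of a sum twice, $\det(A+B+C)$ equals
\[
\sum_{I,J,P,Q}\sgn(I,J)\sgn(P{:}I,Q{:}J)\,\Delta_{I\smallsetminus P,J\smallsetminus Q}(A)\,\Delta_{P,Q}(B)\,\Delta_{I^c,J^c}(C).
\]
Apply Lemma \ref{cayley} to the first two minors, and use the relation $\sgn(I\smallsetminus P,J\smallsetminus Q)\sgn(P,Q)=\sgn(I,J)$.
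\end{proof}

Let $\langle x,\xi\rangle=\tr x\xi^\top$. For $f$ in the Schwartz space $\mathcal S(V\times V)$, let
\[
\mathcal Ff(\xi,\zeta)=\int e^{-2i\pi(\langle x,\xi\rangle+\langle y,\zeta\rangle)}f(x,y)\,dx\,dy.
\]
Following \cite{c1}, set
\[
H_{s,t}=\mathcal F^{-1}\circ F_{s,t}\circ\mathcal F,\qquad D_{\lambda,\mu}=H_{m-\lambda,m-\mu}.
\]
Conjugation by $\mathcal F$ replaces $\xi$ by $(2i\pi)^{-1}\partial_x$ and $\partial_\xi$ by $-2i\pi x$, and likewise for $\zeta$. As $q_{I,J}$ is homogeneous of degree $2m-k$,\footnote{The factor $(-1)^l$ in $q_{I,J}$ is omitted by misprint in the corresponding display of \cite{c1}, section 4.}
\[
H_{s,t}f=\Big(\frac i{2\pi}\Big)^m\sum_{k=0}^m(-1)^k\!\!\sum_{\#I=\#J=k}\!\!q_{I,J}(\partial_x,\partial_y;s,t)\Big(\Delta_{I^c,J^c}(x-y)f\Big).
\]

\section{Covariance of the families $D_{\lambda,\mu}$ and $B_{\lambda,\mu;k}$}

\begin{theorem}\label{main}
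For all $\lambda,\mu\in\mathbb C$,
\[
D_{\lambda,\mu}=\Big(\frac i{2\pi}\Big)^m\omega_{\lambda,\mu}.
\]
Hence, for all $\epsilon,\eta\in\{\pm\}$, the operator $D_{\lambda,\mu}=H_{m-\lambda,m-\mu}$ is covariant w.r.t. $(\pi_{\lambda,\epsilon}\otimes\pi_{\mu,\eta},\pi_{\lambda+1,-\epsilon}\otimes\pi_{\mu+1,-\eta})$.
\end{theorem}

\begin{proof}
Let $s=m-\lambda$, $t=m-\mu$, $f\in\mathcal S(V\times V)$ and $\varphi=\mathcal Ff$. For $(u,v)$ near $(\one,\one)$, the lift $\widetilde f$ is a Schwartz function of $(x,y)$ which depends smoothly on $(u,v)$. Let $\Psi(\xi,\zeta;u,v)$ be its Fourier transform in $(x,y)$. By the definition of $\omega_{\lambda,\mu}$,
\begin{equation}\label{step1}
\mathcal F(\omega_{\lambda,\mu}f)(\xi,\zeta)=(2i\pi)^m\det\begin{pmatrix}\xi&\zeta\\ \partial_u&\partial_v\end{pmatrix}\Psi\,\Big|_{u=v=\one}.
\end{equation}

Fix $\xi,\zeta\in V^\times$, and replace the variables $u,v$ by
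\[
\xi'=\xi u^\top,\qquad \zeta'=\zeta v^\top.
\]
The substitution $(x,y)\mapsto(xu,yv)$ in the Fourier integral of \eqref{lift} has Jacobian $|\det u|^m|\det v|^m$, and $\langle xu,\xi\rangle=\langle x,\xi'\rangle$, $\langle yv,\zeta\rangle=\langle y,\zeta'\rangle$. Therefore
\begin{equation}\label{step2}
\Psi=|\det u|^s|\det v|^t\,\varphi(\xi',\zeta')=\frac{|\det\xi'|^s\,|\det\zeta'|^t}{|\det\xi|^s\,|\det\zeta|^t}\,\varphi(\xi',\zeta').
\end{equation}
On the other hand, $\partial/\partial u_{ij}=\sum_l\xi_{lj}\,\partial/\partial\xi'_{li}$, and similarly for $v$. In matrix form,
\[
\begin{pmatrix}\xi&\zeta\\ \partial_u&\partial_v\end{pmatrix}
=\begin{pmatrix}\one&\one\\ \partial_{\xi'}^\top&\partial_{\zeta'}^\top\end{pmatrix}\begin{pmatrix}\xi&0\\0&\zeta\end{pmatrix}.
\]
Since $\xi$ and $\zeta$ are constants, all entries commute, and so
\begin{equation}\label{step3}
\det\begin{pmatrix}\xi&\zeta\\ \partial_u&\partial_v\end{pmatrix}=(-1)^m\det\xi\,\det\zeta\ \det(\partial_{\xi'}-\partial_{\zeta'}).
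\end{equation}

Insert \eqref{step2} and \eqref{step3} in \eqref{step1}. The point $u=v=\one$ is $(\xi',\zeta')=(\xi,\zeta)$, so comparison with \eqref{defF} gives
\[
\mathcal F(\omega_{\lambda,\mu}f)=(-2i\pi)^m\,F_{s,t}\,\mathcal Ff
\]
on $V^\times\times V^\times$, hence everywhere by continuity. This proves the first assertion, and the second is then Proposition \ref{covomega}.
\end{proof}

Let $\res f(x)=f(x,x)$, and for $k\in\mathbb N$ let
\[
B_{\lambda,\mu;k}=\res\circ D_{\lambda+k-1,\mu+k-1}\circ\dots\circ D_{\lambda,\mu}.
\]

\begin{theorem}\label{brackets}
The operator $B_{\lambda,\mu;k}$ is the local expression of the $\Omega$-process
\[
\Phi\longmapsto\Big(\frac i{2\pi}\Big)^{mk}(\Omega^k\Phi)(Z|Z).
\]
It is covariant w.r.t. $(\pi_{\lambda,\epsilon}\otimes\pi_{\mu,\eta},\pi_{\lambda+\mu+2k,\epsilon\eta})$. Its coefficients are constants which depend polynomially on $(\lambda,\mu)$, and it is nonzero if $\mu\notin\mathbb Z$.
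\end{theorem}
\begin{proof}
The first assertion follows by iterating Theorem \ref{main}. Setting $W=Z$ commutes with $G$, adds the exponents of the two weights and multiplies their signs. This gives the covariance. Invariance under translations forces the coefficients to be constant, and they are polynomial in $(\lambda,\mu)$ because those of $\omega_{\lambda,\mu}$ are.

If $f$ does not depend on $y$, neither does $\widetilde f$, and $\Omega\widetilde f=\det(\partial_x)\det(\partial_v)\widetilde f$. By Lemma \ref{cayley}, $\omega_{\lambda,\mu}f=(-\mu)_m\det(\partial_x)f$. On such functions $B_{\lambda,\mu;k}$ is thus $(i/2\pi)^{mk}\prod_{j=0}^{k-1}(-\mu-j)_m\,\det(\partial_x)^k$.
\end{proof}

\section{Knapp-Stein intertwining operators}

It remains to obtain the diagram of the Introduction and its version on $X\times X$. For $\Re s$ large, $T_{s,\epsilon}=(\det x)^{s,\epsilon}$ is a function of class $C^{2m}$ on $V$, whose derivatives up to that order have polynomial growth. By Lemma \ref{cayley} it satisfies $\det(\partial_x)T_{s,\epsilon}=(s)_mT_{s-1,-\epsilon}$. This relation continues $T_{s,\epsilon}$ to a meromorphic family of tempered distributions. Set
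\[
J_{\lambda,\epsilon}f=T_{\lambda-2m,\epsilon}\star f,\qquad Mf=\det(x-y)f,\qquad b(\lambda)=(\lambda-2m+1)_m.
\]

\begin{lemma}\label{transpose}
The formal transpose of $\omega_{\lambda,\mu}$ is $\omega_{2m-1-\lambda,\,2m-1-\mu}$.
\end{lemma}
\begin{proof}
Denote formal transposes by $\dagger$, and let $R\varphi(\xi,\zeta)=\varphi(-\xi,-\zeta)$. From \eqref{defF} one reads $F_{s,t}^\dagger=(-1)^mF_{1-s,1-t}$ and $RF_{s,t}R=(-1)^mF_{s,t}$. As $\int hf=\int(R\mathcal Fh)\,\mathcal Ff$,
\[
H_{s,t}^\dagger=\mathcal F^{-1}R\,F_{s,t}^\dagger\,R\,\mathcal F=H_{1-s,1-t}.
\]
Now use Theorem \ref{main}.
\end{proof}

\begin{proposition}\label{diagram}
On $\mathcal S(V\times V)$, and meromorphically in $(\lambda,\mu)$,
\begin{equation}\label{JM}
(J_{\lambda+1,-\epsilon}\otimes J_{\mu+1,-\eta})\circ\omega_{\lambda,\mu}=b(\lambda)b(\mu)\ M\circ(J_{\lambda,\epsilon}\otimes J_{\mu,\eta}).
\end{equation}
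\end{proposition}
\begin{proof}
We may assume that $\alpha=\lambda-2m+1$ and $\beta=\mu-2m+1$ have large real parts. Fix $x_0,y_0\in V$ and let
\[
K(x,y)=\det(x_0-x)^{\alpha,-\epsilon}\det(y_0-y)^{\beta,-\eta}.
\]
The left side of \eqref{JM}, applied to $f$ and evaluated at $(x_0,y_0)$, is $\int K\,\omega_{\lambda,\mu}f$. By Lemma \ref{transpose} this equals $\int(\omega_{-\alpha,-\beta}K)\,f$.

The lift of $K$ for the weights $(-\alpha,-\epsilon)$ and $(-\beta,-\eta)$ is
\[
\det(x_0u-x)^{\alpha,-\epsilon}\det(y_0v-y)^{\beta,-\eta}=\Theta(g_0Y),
\]
where
\[
\Theta(Y)=(\det x)^{\alpha,-\epsilon}(\det v)^{\beta,-\eta},\qquad g_0=\begin{pmatrix}-\one&x_0\\-\one&y_0\end{pmatrix}.
\]
Here $\det g_0=\det(x_0-y_0)$, and $\Omega\Theta=\det(\partial_x)\det(\partial_v)\Theta$ because $\Theta$ involves only $x$ and $v$. Lemmas \ref{rule} and \ref{cayley} now give
\[
\omega_{-\alpha,-\beta}K=(\alpha)_m(\beta)_m\det(x_0-y_0)\det(x_0-x)^{\alpha-1,\epsilon}\det(y_0-y)^{\beta-1,\eta},
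\]
which is the kernel of the right side of \eqref{JM}.
\end{proof}

The normalized operators of \cite{c1} are
\[
\widetilde J_{\lambda,+}=\frac{J_{\lambda,+}}{\Gamma_V(\lambda-2m)},\qquad
\widetilde J_{\lambda,-}=\frac{J_{\lambda,-}}{(\lambda-2m)\,\Gamma_V(\lambda-2m-1)},
\]
where $\Gamma_V(s)=\prod_{j=1}^m\Gamma(\frac{s+j}2)$. Since $\Gamma_V(s+2)=2^{-m}(s+1)_m\Gamma_V(s)$, formula \eqref{JM} becomes
\[
M\circ(\widetilde J_{\lambda,\epsilon}\otimes\widetilde J_{\mu,\eta})=(-2i\pi)^m\,e(\lambda,\epsilon)\,e(\mu,\eta)\ (\widetilde J_{\lambda+1,-\epsilon}\otimes\widetilde J_{\mu+1,-\eta})\circ D_{\lambda,\mu},
\]
with $e(\lambda,+)=1/(\lambda-2m+2)_{m-1}$ and $e(\lambda,-)=2^{-m}/(\lambda-m)$. This is Proposition 4.2 of \cite{c1}.\footnote{The numerical constant printed there as $\pi^{4m^2}$ comes out as $(-2i\pi)^m$. The dependence on $\lambda,\mu,\epsilon,\eta$ is the same.}

The statement on $X\times X$ relies, as it does in \cite{c1}, on two standard facts about intertwining operators (see \cite{ks}, \cite{vw}). They are used nowhere else in this paper.
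\smallskip

$i)$ For $\Re\lambda$ large, the integral defining $J_{\lambda,\epsilon}$ is the local expression of a continuous intertwining operator $I_{\lambda,\epsilon}:\mathcal E_{\lambda,\epsilon}\to\mathcal E_{2m-\lambda,\epsilon}$. This family extends meromorphically to $\mathbb C$, the spaces being identified by restriction to orthonormal frames.
\smallskip

$ii)$ $I_{2m-\lambda,\epsilon}\circ I_{\lambda,\epsilon}=c(\lambda,\epsilon)\Id$ for a meromorphic function $c(\,\cdot\,,\epsilon)$.
\smallskip

On sections, $M$ is the multiplication by the $G$-invariant function $\det Y$, whose local expression is $\det(x-y)$.

\begin{theorem}\label{compact}
On $\mathcal E_{(\lambda,\epsilon),(\mu,\eta)}$, and meromorphically in $(\lambda,\mu)$,
\begin{multline*}
(I_{2m-\lambda-1,-\epsilon}\otimes I_{2m-\mu-1,-\eta})\circ M\circ(I_{\lambda,\epsilon}\otimes I_{\mu,\eta})\\
=\frac{c(\lambda+1,-\epsilon)\,c(\mu+1,-\eta)}{b(\lambda)\,b(\mu)}\ \Omega.
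\end{multline*}
For any scalar normalization of the operators $I$, the left side is a multiple of $\Omega$, hence a \emph{differential operator} on $X\times X$, at every $(\lambda,\mu)$ where its four intertwining operators are holomorphic.
\end{theorem}
\begin{proof}
Let $\Re\lambda$ and $\Re\mu$ be large. By \eqref{JM}, the equality
\[
(I_{\lambda+1,-\epsilon}\otimes I_{\mu+1,-\eta})\circ\Omega=b(\lambda)b(\mu)\ M\circ(I_{\lambda,\epsilon}\otimes I_{\mu,\eta})
\]
holds on sections with compact support in $\mathcal O\times\mathcal O$. Both sides commute with $G$. The diagonal translates of $\mathcal O\times\mathcal O$ cover $X\times X$, since any two $m$-planes have a common complement. A partition of unity therefore extends the equality to all sections. Continue it meromorphically, compose on the left with $I_{2m-\lambda-1,-\epsilon}\otimes I_{2m-\mu-1,-\eta}$, and use $ii)$.

After normalization, the left side is $\kappa(\lambda,\mu)\,\Omega$ with $\kappa$ meromorphic. By Theorem \ref{main} and \eqref{defF}, $\Omega$ is nonzero on $\mathcal E_{(\lambda,\epsilon),(\mu,\eta)}$ for every $(\lambda,\mu)$. So $\kappa$ is holomorphic wherever the left side is.
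\end{proof}

\section{The case $m=1$ and some open problems}

When $m=1$, both sides of Theorem \ref{main} can be written down directly. From $\Omega=\partial_x\partial_v-\partial_y\partial_u$ and \eqref{lift},
\[
\omega_{\lambda,\mu}=-\mu\,\partial_x+\lambda\,\partial_y+(x-y)\,\partial_x\partial_y.
\]
From \eqref{defF}, $F_{s,t}=s\zeta-t\xi+\xi\zeta(\partial_\xi-\partial_\zeta)$, so that
\[
2i\pi\,H_{s,t}=(s-1)\,\partial_y-(t-1)\,\partial_x-(x-y)\,\partial_x\partial_y.
\]
For $s=1-\lambda$ and $t=1-\mu$ this is $-\omega_{\lambda,\mu}$, as expected.

For $m\geq2$, it was suggested in \cite{c1} to compare the two constructions by proving that the space of covariant operators is generically one-dimensional. Theorem \ref{main} does not go through such a result, and gives no information on that dimension. The proof also depends on $X\times X$ being a quotient of an open set of square matrices. Whether an equally direct argument exists for all the Jordan algebras of \cite{bck} is not addressed here.

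\end{document}
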